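\documentclass{amsart}
\usepackage{amssymb}

\title[The determinant and two commutators]{The kernel of the determinant and products of two commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]
\newtheorem*{qu}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbb{M}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider unital separable simple C*-algebras $\A$ of two kinds:
\begin{enumerate}
\item TAI-algebras;
\item algebras of real rank zero with strict comparison and cancellation.
\end{enumerate}
Ng proved that an element of $GL^0(\A)$ has de la Harpe--Skandalis
determinant zero exactly when it is a product of eight commutators in
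$GL^0(\A)$. We give a short proof, which uses no uniqueness or embedding
theorem from classification theory, and which shows that two commutators
suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $GL^0(\A)$ be the identity component of the invertible group of a unital
C*-algebra $\A$. The determinant $\Delta_T$ of de la Harpe and Skandalis
\cite{HS1} is a homomorphism from $GL^0(\A)$ to an abelian group, so it
vanishes on products of commutators.

\begin{qu}
\mbox{}
\begin{enumerate}
\item Is every element of the kernel of $\Delta_T$ a product of commutators?
\item If so, how many commutators are needed?
\end{enumerate}
\end{qu}

For matrices one commutator is enough, by a theorem of Shoda \cite{Shoda}.
Fack and de la Harpe treated $II_1$ factors \cite{FH}. For simple
AF-algebras, de la Harpe and Skandalis obtained four commutators \cite{HS2},
adapting Fack's method for additive commutators \cite{Fack}. Thomsen
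answered the first question for a larger class of inductive limits
\cite{ThomsenComm}.

In \cite{Ng}, Ng considered unital separable simple C*-algebras which either
are TAI or have real rank zero, strict comparison and cancellation of
projections. His main theorem gives eight commutators, and four for a
unitary or positive element. The proof rests on a uniqueness theorem of Lin
for maps into TAI-algebras and, in real rank zero, on the embedding of an
AH-algebra with the same invariant.

Later work reached wider classes. For simple pure algebras of stable rank
one whose quasitraces are traces, Ng and Robert used classification by the
Cuntz semigroup to bound the number of commutators in terms of the number of
exponential factors \cite{NR1}. Robert identified the kernel with the
commutator subgroup for all unital pure algebras whose bounded quasitraces
are traces \cite[Corollary 5.9]{Robert}. That result, which states no bound,
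combines the additive theorem of \cite{NR2} with the first
Kashiwara--Vergne equation; see also \cite{CR}. For the additive problem in
real rank zero, see \cite{Marcoux}, \cite{KNZ} and \cite{CuiMa}.

Here we prove Ng's theorem directly and with a better bound. \emph{If $\A$
belongs to either of his two classes and $x\in GL^0(\A)$, then
$\Delta_T(x)=0$ if and only if $x$ is a product of two commutators in
$GL^0(\A)$.} (See Theorems \ref{thm:TAI} and \ref{thm:RR0}.) We do not treat
the separate results of \cite{Ng} in which the entries of the commutators
are required to be unitary.

We keep the plan of \cite{HS2} and \cite{Ng}: Fack's method gives some
uniform bound, and triangular matrices reduce it. Three things shorten the
argument. First, an infinite orthogonal product of commutators $(y_n,w_n)$
with $y_n\to1$ is a commutator even if the unitaries $w_n$ stay far from $1$
(Lemma \ref{lem:product}). So the $w_n$ can be permutations, and the
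square-root estimates of the earlier proofs are not needed. Second, a
tracially small corner can be spread over many copies of itself (Corollary
\ref{cor:approx}). This replaces the uniqueness theorem. Third, a triangular
factorization is needed only up to conjugacy, and this follows at once from
stable rank one (Lemma \ref{lem:gauss}). The sources of individual devices
are given where they are used.

The rest of this section contains our notation and the facts that we quote.
We write $U^0(\A)$ for the identity component of the unitary group $U(\A)$;
it contains every unitary of finite order. Put $(x,y)=xyx^{-1}y^{-1}$. A
\emph{commutator} is an element which can be written as $(x,y)$ with
$x,y\in GL^0(\A)$. Conjugates of commutators by invertible elements are
commutators. For a projection $p$, we identify $y\in GL(p\A p)$ with
$y+1-p\in GL(\A)$. The groups of orthogonal corners then commute.

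Statements involving $\tau$ are meant for all tracial states $\tau$. Let
$T:\A\to E_u=\A/\overline{[\A,\A]}$ be the quotient map. We call $a$
\emph{traceless} if $T(a)=0$, which is equivalent to $\tau(a)=0$ \cite{CP}.
The real and imaginary parts of a traceless element are traceless. The
determinant is the homomorphism $\Delta_T:GL^0(\A)\to E_u/T(K_0(\A))$ which
sends $e^a$ to the class of $T(a)/2\pi i$. If the path
$\xi(\theta)=e^{\theta a_1}\cdots e^{\theta a_n}$ satisfies
$\|\xi(\theta)-1\|<1$ on $[0,1]$, then
\begin{equation}\label{eq:log}
T(\log\xi(1))=T(a_1+\dots+a_n),
\end{equation}
because $T(\log\xi)$ has derivative $T(\xi'\xi^{-1})=T(a_1+\dots+a_n)$. Note
that the exponents in $(e^a,w)=e^ae^{-waw^{-1}}$ have traceless sum.

As in \cite{Ng}, \emph{strict comparison} means that projections $p,q\in\A$
with $\tau(p)<\tau(q)$ satisfy $p\precsim q$.

\begin{df}[Lin \cite{LinTAI}]\label{df:TAI}
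A unital simple C*-algebra $\A$ is \emph{TAI} if the following holds. Given
a finite set $\F\subset\A$, $\epsilon>0$ and $0\neq a\in\A_+$, there are a
projection $q$, equivalent to one in $\overline{a\A a}$, and a subalgebra
$\I$ with unit $1-q$, such that $\I$ is a finite direct sum of algebras
$\M_n$ and $\M_n(C[0,1])$, and
\[
\|qx-xq\|<\epsilon,\qquad
\operatorname{dist}\big((1-q)x(1-q),\I\big)<\epsilon\qquad(x\in\F).
\]
\end{df}

For $\A=\M_n$ the kernel of $\Delta_T$ is $SL_n(\mathbb C)$, and Shoda's
theorem applies. So from now on the algebras in Ng's two classes are taken
to be infinite dimensional. They have the following standard properties.

\begin{enumerate}
\item[(F1)] $\A$ has stable rank one and strict comparison, and every
nonzero hereditary subalgebra contains a nonzero projection. Every nonzero
corner $p\A p$ lies in the same class as $\A$. (For TAI-algebras see
\cite[3.2, 3.4, 4.5, 4.7]{LinTAI}; for real rank zero see \cite{BP} and
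\cite[\S6.5]{Blackadar}.)
\item[(F2)] For each nonzero projection $p$ and each $n$ there is a unital
$*$-homomorphism $\M_n\oplus\M_{n+1}\to p\A p$. That is, $p$ is the sum of
$n$ equivalent projections and a projection subequivalent to them
(\cite[5.4, 5.5]{LinTAI}, \cite[\S5]{PR}). By Riesz decomposition, $K_0(\A)$
is generated by projections of $\A$ (\cite[\S4]{LinTAI}, \cite{Zhang}).
\item[(F3)] For each nonzero projection $p$, tracial states on $p\A p$
extend to bounded traces on $\A$, and the maps $K_0(p\A p)\to K_0(\A)$ and
$GL(p\A p)/GL^0(p\A p)\to K_1(\A)$ are isomorphisms. (This holds because $p$
is full \cite{Brown} and the stable rank is one \cite{Rieffel}.)
\end{enumerate}

By (F3), each of the conditions ``traceless'', ``in $GL^0$'' and ``of
determinant zero'' has the same meaning in a corner as in $\A$. By (F2), we
can make $\tau(q)$ uniformly as small as we please in Definition
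\ref{df:TAI}. Finally, if $\tau(q)<1/n$, then strict comparison gives
orthogonal equivalent projections $q=q_1,\dots,q_n$. Hence there is a
unitary $w$ with $w^n=1$ and $wq_{j+1}w^*=q_j$, indices being taken modulo
$n$. We call $w$ an \emph{$n$-cycle for $q$}.

\section{The TAI case}

Elements of the form $(1-ab)(1-ba)^{-1}$ are familiar from the computation
of algebraic $K_1$ for rings with many units; see \cite{MM}. Their use here
is that a scalar can be moved from $a$ to $b$.

\begin{lem}\label{lem:product}
Let $r_1,r_2,\dots$ be orthogonal projections in a unital C*-algebra $\A$.
Let $y_n\in GL(r_n\A r_n)$ and $w_n\in U(r_n\A r_n)$, with $\|y_n-1\|<1$ and
$y_n\to1$.

Then $\prod_n(y_n,w_n)$ converges and is a commutator.
\end{lem}

\begin{proof}
The factors lie in orthogonal corners and tend to $1$, so the product
converges. Choose $\delta_n\in(0,1)$ with $\delta_n\to0$ and
$\|y_n-1\|\le\delta_n^2$. The series
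\[
a=\sum_n\delta_n^{-1}(1-y_n)w_n^*,\qquad b=\sum_n\delta_nr_nw_n
\]
converge, and $\|a\|,\|b\|<1$. We have $1-ab=\prod_ny_n$ and
$1-ba=\prod_nw_ny_nw_n^*$. Put $\alpha=1-a$, $\beta=1-b$ and
$\gamma=\alpha^{-1}+\beta^{-1}-1$. Then $1-ab=\alpha\gamma\beta$ and
$1-ba=\beta\gamma\alpha$. Hence $\alpha,\beta,\gamma\in GL^0(\A)$, and
\[
\prod_n(y_n,w_n)=(1-ab)(1-ba)^{-1}
=\alpha\gamma\beta\alpha^{-1}\gamma^{-1}\beta^{-1}
=(\alpha\gamma,\beta\gamma).\qedhere
\]
\end{proof}

The next lemma is a well-known telescoping device; compare \cite{DV} and
\cite{BIP}.

\begin{lem}\label{lem:shift}
Let $p_1,\dots,p_n$ be orthogonal projections in a unital C*-algebra $\A$,
and let $w$ be a unitary with $wp_{j+1}w^*\le p_j$ for $j<n$. For
$d=d_1\cdots d_n$ with $d_j\in GL(p_j\A p_j)$, put
\[
\Pi(d)=d_1(wd_2w^{-1})\cdots(w^{n-1}d_nw^{1-n})\in GL(p_1\A p_1).
\]

Then $d=\Pi(d)\,(k,w)$ for some $k\in GL(\A)$. If all $d_j$ lie in
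$U^0(\A)$, so does $k$.
\end{lem}

\begin{proof}
Define $k_n=d_n$ and $k_j=d_jwk_{j+1}w^*\in GL(p_j\A p_j)$, and let
$k=k_2\cdots k_n$. Then $k_1=\Pi(d)$. The $j$th diagonal entry of
$k_1k\,(wkw^*)^{-1}$ is $k_j(wk_{j+1}w^*)^{-1}=d_j$ for $j<n$, and is $d_n$
for $j=n$.
\end{proof}

Given projections with $p_1+\dots+p_n=1$, we view elements of $\A$ as
matrices, ignoring any $p_j$ that is zero. Let $D$ be the group of
invertible diagonal matrices. Let $N_-$ and $N_+$ be the groups of lower and
upper triangular matrices with diagonal $1$. Both are normalized by $D$. For
matrix rings, part (2) below is due to Vaserstein and Wheland \cite{VW}.

\begin{lem}\label{lem:gauss}
Let $\A$ be a unital C*-algebra with such a decomposition of the unit.
\begin{enumerate}
\item The set $\Omega=N_-DN_+$ is open in $\A$, and the three factors of
$x\in\Omega$ are unique and depend continuously on $x$.
\item If the corners of $\A$ have stable rank one, then every $x\in GL(\A)$
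is conjugate to an element of $\Omega$ by an element of $N_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q_j=p_1+\dots+p_j$. By block Gaussian elimination, $x\in\Omega$ if and
only if each $q_jxq_j$ is invertible in $q_j\A q_j$, and the factors are
then computed from the entries of $x$ by sums, products and inverses. This
proves (1).

In (2), each of these $n$ conditions defines a dense open set, so $\Omega$
is dense and meets the open set $\Omega x$. Hence
$x\in\Omega^{-1}\Omega=N_+\Omega$. If $x=ty$ with $t\in N_+$ and
$y\in\Omega$, then $t^{-1}xt=yt\in\Omega$.
\end{proof}

Call $b$ a \emph{$\rho$-coboundary} if $b=k-wkw^*$, where $k$ is
self-adjoint, $\|k\|\le\rho$, $w\in U^0(\A)$, and $k$ commutes with $wkw^*$.
In this case
\begin{equation}\label{eq:cob}
e^{\zeta b}=(e^{\zeta k},w)\qquad(\zeta\in\mathbb C).
\end{equation}
The ordering of eigenvalues and the partition of unity in the next proof
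come from \cite{HS2} and \cite{ThomsenComm}.

\begin{lem}\label{lem:matrix}
\mbox{}
\begin{enumerate}
\item A self-adjoint $h\in\M_n$ of trace zero is a $\|h\|$-coboundary.
\item A diagonal self-adjoint $h\in\M_n(C[0,1])$ with $\|h\|<1$, and with
trace zero at each point, is the sum of two commuting $1$-coboundaries.
\end{enumerate}
\end{lem}

\begin{proof}
(1) List the eigenvalues so that each has nonpositive product with the sum
of its predecessors. This is possible since their total is zero. All partial
sums then have modulus at most $\|h\|$. In the corresponding eigenbasis, let
$k$ be the diagonal matrix of partial sums and $w$ the forward cyclic shift.

(2) An ordering whose partial sums have modulus less than $1$ at one point
has the same property nearby. So there are closed intervals $J_1,\dots,J_m$,
with $J_i\cap J_j=\emptyset$ for $|i-j|>1$, and a partition of unity $(f_i)$
with $f_i$ supported in $J_i$, such that one ordering works throughout each
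$J_i$. Thus $h=k_i-w_ik_iw_i^*$, where $w_i$ is a permutation matrix and
$k_i$ is diagonal and of norm less than $1$ on $J_i$. Let
$k=\sum_{i\text{ odd}}f_ik_i$, and let $w$ be a path of unitaries equal to
$w_i$ on $J_i$ for each odd $i$. Then $wkw^*$ is diagonal and
$k-wkw^*=\sum_{i\text{ odd}}f_ih$. Since $U(\M_n(C[0,1]))$ is connected,
this is a $1$-coboundary. The even indices give the other one.
\end{proof}

The next two lemmas are the only places where Definition \ref{df:TAI} is
used. In both we need the elementary fact that a self-adjoint or unitary
element of $\M_n(C[0,1])$ can be approximated by elements of the same kind
that are unitarily equivalent to diagonal ones. (A small perturbation makes
the eigenvalues distinct at every point; see \cite{ThomsenCircle}.) In
particular, every unitary of $\M_n(C[0,1])$ is a limit of unitaries
$e^{ih}$. The first lemma is a variant of Lin's estimate of the exponential
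rank in \cite[\S6]{LinTAI}.

\begin{lem}\label{lem:TAIexp}
Let $\A$ be a unital separable simple TAI-algebra, $u\in U^0(\A)$ and
$\epsilon>0$.

Then $\|u-ce^{ih}\|<\epsilon$ for some commutator $c\in U^0(\A)$ and some
self-adjoint $h\in\A$.
\end{lem}

\begin{proof}
Write $u=e^{ia_1}\cdots e^{ia_n}$ with $a_j$ self-adjoint and
$\|a_j\|<\epsilon/2$. Definition \ref{df:TAI} gives $q$ and $\I$, with
$\tau(q)<1/n$, and self-adjoint $b_j\in\I$ with $qa_jq+b_j$ so close to
$a_j$ that
\[
\|u-u_0u_1\|<\epsilon/2,\qquad\text{where }
u_0=\prod_je^{iqa_jq},\quad u_1=\prod_je^{ib_j}.
\]
We may replace $u_1$ by some $e^{ih}$, with $h\in\I$ self-adjoint, and keep
this inequality. Let $w$ be an $n$-cycle for $q$, and apply Lemma
\ref{lem:shift} to $d_j=w^{1-j}e^{iqa_jq}w^{j-1}$. It gives
$u_0=\Pi(d)=d\,(w,k)$ with $k\in U^0(\A)$. The $d_j$ lie in orthogonal
corners, so $\|d-1\|<\epsilon/2$. Take $c=(w,k)$.
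\end{proof}

\begin{lem}\label{lem:TAIsplit}
Let $\A$ be a unital separable simple TAI-algebra. Let $h\in\A$ be
self-adjoint and traceless with $\|h\|<1$, and let $\delta>0$.

Then there are a self-adjoint $h'$ with $\|h-h'\|<\delta$, two
$2$-coboundaries $b_1,b_2$, a projection $q$ with $\tau(q)<\delta$, and a
self-adjoint contraction $h_0\in q\A q$, such that
\[
e^{\zeta h'}=e^{\zeta b_1}e^{\zeta b_2}e^{\zeta h_0}
\qquad(\zeta\in\mathbb C).
\]
\end{lem}

\begin{proof}
Fix $\eta>0$ with $5\eta<\min(\delta,1-\|h\|)$. Choose a finite sum
$\sum_j[x_j,y_j]$ within $\eta$ of $h$, and apply Definition \ref{df:TAI} to
$h$ and the $x_j,y_j$, with $\tau(q)<\delta$. Put $p=1-q$ and $h_0=qhq$. If
the tolerance is small enough, then $\|h-h_0-php\|<\eta$, and $php$ is
within $2\eta$ of a sum of additive commutators of elements of $\I$.

The real part of that sum has trace zero at each point of the spectrum of
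$\I$. Approximate it within $\eta$ by a self-adjoint element which is
diagonal for suitable matrix units of $\I$, and subtract from this its
pointwise normalized trace. We obtain a diagonal self-adjoint $h_1\in\I$,
with trace zero at each point, such that $\|php-h_1\|<4\eta$. In particular
$\|h_1\|<1$. By Lemma \ref{lem:matrix}, applied in each summand of $\I$, the
element $h_1$ is the sum of two commuting $1$-coboundaries $b_1,b_2\in\I$.
Take $h'=h_1+h_0$.
\end{proof}

\begin{cor}\label{cor:approx}
Let $\A$ be a unital separable simple TAI-algebra. Let $h\in\A$ be
self-adjoint and traceless with $\|h\|<\rho$, and let $\epsilon>0$.

Then there are $2\rho$-coboundaries $b_1,b_2,b_3$ such that
\[
\|e^{\zeta h}-e^{\zeta b_1}e^{\zeta b_2}e^{\zeta b_3}\|<\epsilon
\qquad(|\zeta|\le1).
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:TAIsplit} to $h/\rho$ with $\delta=1/n$, and multiply
the resulting $h',b_1,b_2,h_0$ by $\rho$. Let $w$ be an $n$-cycle for $q$,
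and put
\[
k=\sum_{j=0}^{n-1}\Big(1-\frac{j+1}{n}\Big)w^jh_0w^{-j},\qquad
b_3=k-wkw^*=h_0-\frac1n\sum_{j=0}^{n-1}w^jh_0w^{-j}.
\]
The elements $w^jh_0w^{-j}$ are orthogonal. So $b_3$ is a $\rho$-coboundary
and $\|h_0-b_3\|\le\rho/n$. Also $\|h-h'\|<\rho/n$. All the elements
involved have norm at most $4\rho$, and the exponential is uniformly
continuous on bounded sets. So it suffices to take $n$ large.
\end{proof}

We now run Fack's argument \cite{Fack}, which pushes the error of
approximation through a sequence of orthogonal corners.

\begin{prop}\label{prop:fack}
Let $\A$ be a unital separable simple TAI-algebra, and let $h,k\in\A$ be
self-adjoint and traceless.

Then $e^{ih}e^k$ is a product of $39$ commutators.
\end{prop}

\begin{proof}
Put $p_0=r_0=1$. Using (F2), write successively
$r_n=p_{n+1}+r_{n+1}+r'_{n+1}$ with $r'_{n+1}\precsim r_{n+1}\sim p_{n+1}$.
The projections $p_1,p_2,\dots$ are nonzero and orthogonal. Let $X_n(\rho)$
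be the set of products $e^{ih}e^k$ with $h,k\in p_n\A p_n$ self-adjoint,
traceless and of norm less than $\rho$.

\smallskip
\emph{Claim.} Given $x\in X_n(\rho)$ and $\rho'>0$, we can write
\[
x=\prod_{j=1}^{13}(e^{a_j},w_j)\cdot x',\qquad
x'\in X_{n+1}(\rho'),\quad\|a_j\|\le2\rho,\quad w_j\in U^0(\A).
\]
If $n\ge1$, then $a_j$ and $w_j-1$ lie in the corner of $p_n+p_{n+1}$.
\smallskip

Let $x=e^{ih}e^k$. Apply Corollary \ref{cor:approx} in $p_n\A p_n$, to $h$
with $\zeta=i\theta$ and to $k$ with $\zeta=\theta$. By \eqref{eq:cob}, we
get $a_j,w_j$ for $j\le6$, with $\|a_j\|\le2\rho$, such that the path
\[
y(\theta)=\Big(\prod_{j=1}^6(e^{\theta a_j},w_j)\Big)^{-1}
e^{i\theta h}e^{\theta k}\qquad(0\le\theta\le1)
\]
stays as close to $1$ as we please. Put $y=y(1)\in GL(p_n\A p_n)$. By
\eqref{eq:log}, $\log y$ is traceless.

It remains to move $y$ into the next corner. Since $p_n\sim r_n$, we have
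$p_n=q_1+q_2+q_3$ with $q_j\precsim p_{n+1}$. Each $q_j$ is orthogonal to
$p_{n+1}$, except that for $n=0$ we take $q_1=p_1$. Lemma
\ref{lem:gauss}(1), applied in $p_n\A p_n$, gives
\[
y=s\,t\,d_1d_2d_3,\qquad s\in N_-,\quad t\in N_+,\quad d_j\in GL(q_j\A q_j),
\]
and all the factors tend to $1$ as $y\to1$. Split $s$ by columns and $t$ by
rows. This writes $st$ as a product of four elements $1+m$, where $m$ lies
in $(1-q_j)\A q_j$ or $q_j\A(1-q_j)$ for some $j$. For such $m$,
\[
1+m=(e^{m/2},1-2q_j).
\]
Next let $v_j$ be a self-adjoint unitary which exchanges $q_j$ with a
subprojection of $p_{n+1}$ and is the identity elsewhere; for $n=0$ take
$v_1=1$. Put $d_j'=v_jd_jv_j\in GL(p_{n+1}\A p_{n+1})$. As $d_2$ and $d_3$
commute with this group,
\[
d_1d_2d_3=(d_1,v_1)(d_2,v_2)(d_3,v_3)\,x',\qquad x'=d_3'd_2'd_1'.
\]
Thus $y=\prod_{j=7}^{13}(e^{a_j},w_j)\cdot x'$, where $a_7,\dots,a_{13}$ are
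the four elements $m/2$ and the three $\log d_j$. They tend to $0$ as
$y\to1$. For $y$ close enough to $1$, the polar decomposition of $x'$ is
$e^{ih'}e^{k'}$ with $h',k'\in p_{n+1}\A p_{n+1}$ of norm less than $\rho'$,
and two applications of \eqref{eq:log} give
\[
T(ih'+k')=T(\log x')=T(\log y)=0.
\]
Hence $x'\in X_{n+1}(\rho')$, and the Claim is proved.

Starting from the given element $x_0=e^{ih}e^k$, use the Claim to choose
$x_n\in X_n(\frac1{4n})$ for $n\ge1$, with
$x_nx_{n+1}^{-1}=c_{n,1}\cdots c_{n,13}$ for $n\ge0$. Here the $c_{n,j}$ are
the commutators of the Claim. For $n\ge1$ their first entries are within
$e^{1/(2n)}-1<1$ of the unit. The elements $x_1,x_2,\dots$ commute and tend
to $1$. For $n\ge1$ of a fixed parity, the projections $p_n+p_{n+1}$ are
orthogonal. Therefore, with $n\ge1$ throughout,
\[
x_1=\prod_{n\text{ odd}}x_nx_{n+1}^{-1}\prod_{n\text{ even}}x_nx_{n+1}^{-1}
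=\prod_{j=1}^{13}\Big(\prod_{n\text{ odd}}c_{n,j}\Big)
\prod_{j=1}^{13}\Big(\prod_{n\text{ even}}c_{n,j}\Big).
\]
By Lemma \ref{lem:product}, each of the $26$ bracketed products is a
commutator. Finally, $x_0=c_{0,1}\cdots c_{0,13}\,x_1$.
\end{proof}

\begin{thm}\label{thm:bound}
Let $\A$ be a unital separable simple TAI-algebra, and let $x\in GL^0(\A)$
satisfy $\Delta_T(x)=0$.

Then $x$ is a product of $79$ commutators.
\end{thm}

\begin{proof}
Let $x=ue^k$ be the polar decomposition. By Lemma \ref{lem:TAIexp},
$\|u-ce^{ih}\|<1/4$ with $c$ a unitary commutator. This remains true when we
replace $h$ by $\min(h,\lambda)$, for $\lambda$ slightly below the top of
the spectrum of $h$. By (F1), the hereditary subalgebra generated by
$(h-\lambda)_+$ contains a projection $p\ne0$, and after the replacement
$hp=\lambda p$. We now have
\[
x=c\,e^{ih}e^{ih'}e^k,\qquad h'\text{ self-adjoint},\quad\|h'\|<1/2.
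\]

Since $\Delta_T(x)=0$, there is $\kappa\in K_0(\A)$ with
$T(ih+ih'+k)=2\pi i\,T(\kappa)$. By (F2), $\kappa=\sum_{j=1}^l\pm[r_j]$ for
projections $r_j\in\A$, and for any $n$ we can write
$[r_j]=n[r_j']+(n+1)[r_j'']$. The traces of all the $r_j'$ and $r_j''$ add
up to at most $l/n$. Choose $n$ with $l/n<\min_\tau\tau(p)$. Strict
comparison then places these projections orthogonally under $p$, one after
another. Hence $\kappa=\sum_jm_j[f_j]$, with $m_j\in\mathbb Z$ and
orthogonal projections $f_j\le p$.

The $f_j$ commute with $h$. So replacing $h$ by $h-2\pi\sum_jm_jf_j$ does
not change $e^{ih}$, and afterwards $i(h+h')+k$ is traceless. Thus $g=h+h'$
and $k$ are traceless. For $0\le\theta\le1$ we have
$\|e^{i\theta g}-e^{i\theta h}\|\le\|h'\|$, and so
\[
\|e^{-i\theta g}e^{i\theta h}e^{i\theta h'}-1\|\le2\|h'\|<1.
\]
By \eqref{eq:log}, $e^{ih}e^{ih'}=e^{ig}e^{ig'}$ with $g'$ self-adjoint and
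traceless. Therefore $x=c\cdot e^{ig}\cdot e^{ig'}e^k$, and Proposition
\ref{prop:fack} gives $1+39+39$ commutators.
\end{proof}

\section{Reduction to two commutators}

The idea of the next lemma is Sourour's \cite{Sourour}. Its additive
counterpart, also based on Rosenblum's theorem \cite{Rosenblum}, is in
\cite{Marcoux}.

\begin{lem}\label{lem:triangular}
Let $\A$ be a unital C*-algebra, and let $D,N_-,N_+$ be as in Lemma
\ref{lem:gauss}. Let $s\in N_-$, $t\in N_+$ and $a,b\in D\cap GL^0(\A)$.

Then $s\,(a,b)\,t$ is a commutator.
\end{lem}

\begin{proof}
Let $m$ be a lower triangular matrix whose diagonal entries $m_j$ have
pairwise disjoint spectra. Then $m$ is conjugate to its diagonal by some
$g\in N_-$. Indeed, the equations to be solved are
\[
g_{ij}m_j-m_ig_{ij}=\sum_{j\le l<i}m_{il}g_{lj}\qquad(i>j).
\]
Right multiplication by $m_j$ and left multiplication by $m_i$ are commuting
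operators on $p_i\A p_j$ with disjoint spectra, so their difference is
invertible. Hence the equations can be solved by induction on $i-j$. Upper
triangular matrices are handled by taking adjoints.

Multiply the diagonal entries of $a$ by positive scalars so that their
spectra become pairwise disjoint. This does not change $(a,b)$. By the first
paragraph, $sa=gag^{-1}$ and $ba^{-1}b^{-1}t=fa^{-1}f^{-1}$, with $g\in N_-$
and $f\in N_+b$. Both $g$ and $f$ lie in $GL^0(\A)$, and
\[
s\,(a,b)\,t=gag^{-1}fa^{-1}f^{-1}=(gag^{-1},fg^{-1}).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:TAI}
Let $\A$ be a unital separable simple TAI-algebra, and let $x\in GL^0(\A)$.

Then $\Delta_T(x)=0$ if and only if $x=(x_1,y_1)(x_2,y_2)$ for some
$x_j,y_j\in GL^0(\A)$.
\end{thm}

\begin{proof}
Products of commutators have determinant zero. Conversely, suppose that
$\Delta_T(x)=0$. Let $n=79$. By (F2) there is a unital $*$-homomorphism
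$\M_n\oplus\M_{n+1}\to\A$. Let $e_{ij}$ and $f_{ij}$ be the images of the
matrix units, and put
\[
p_j=e_{jj}+f_{jj}\quad(j\le n),\qquad p_{n+1}=f_{n+1,n+1}.
\]
The backward cyclic shifts of the two summands give a unitary $w$ of finite
order, with $wp_{j+1}w^*=p_j$ for $j<n$ and $wp_{n+1}w^*\le p_n$.

We first note that $(k,w)$ is a commutator for every $k\in GL(\A)$. Let $r$
be the spectral projection of $w$ at a point of its spectrum. By (F3) there
is $g\in GL(r\A r)$ with $kg\in GL^0(\A)$. Since $g$ commutes with $w$, we
have $(k,w)=(kg,w)$.

By Lemma \ref{lem:gauss}(2) we may assume that $x=sdt$, with $s\in N_-$,
$d\in D$ and $t\in N_+$. Lemma \ref{lem:shift} gives $d=z\,(k,w)$, where
$z=\Pi(d)\in GL(p_1\A p_1)$. By Lemma \ref{lem:triangular}, $s$ and $t$ are
commutators. Hence $z\in GL^0(\A)$ and $\Delta_T(z)=0$. By (F3), Theorem
\ref{thm:bound} applies to $z$ in $p_1\A p_1$, so
\[
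z=\prod_{j=1}^n(a_j,b_j),\qquad a_j,b_j\in GL^0(p_1\A p_1).
\]

Spread these along the diagonal by putting $a=\prod_jw^{1-j}a_jw^{j-1}$ and
$b=\prod_jw^{1-j}b_jw^{j-1}$. Then $a,b\in D\cap GL^0(\A)$ and
$\Pi((a,b))=z$. So $(a,b)=z\,(l,w)$ for some $l\in GL(\A)$, by Lemma
\ref{lem:shift} again. It follows that
\[
c=(a,b)^{-1}d=(l,w)^{-1}(k,w)=(wlw^*)\,(l^{-1}k,w)\,(wlw^*)^{-1}
\]
is a commutator. Finally,
\[
x=\big(s\,(a,b)\,t\big)\big(t^{-1}ct\big),
\]
and the first factor is a commutator by Lemma \ref{lem:triangular}.
\end{proof}

\section{The real rank zero case}

Only Lemmas \ref{lem:TAIexp} and \ref{lem:TAIsplit} need new proofs. The
first is replaced by a theorem of Lin \cite{LinExp}, which we prove here
with the Cayley transform.

\begin{lem}\label{lem:RR0exp}
Let $\A$ be a unital C*-algebra of real rank zero.

Then every $u\in U^0(\A)$ is a limit of unitaries $e^{ih}$ with $h$
self-adjoint.
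\end{lem}

\begin{proof}
Let $V$ be the set of unitaries $u$ with $1+u$ invertible. They all have the
form $e^{ih}$, and they are exactly the Cayley transforms
$C(a)=(1+ia)(1-ia)^{-1}$ of self-adjoint elements $a$. We have
\[
1+C(a)C(b)=2(1-ia)^{-1}(1-ab)(1-ib)^{-1}.
\]
Real rank zero means that invertible elements are dense among the
self-adjoint ones. So we can perturb $a$ to make it invertible, and then
perturb $b$ to make $a^{-1}-b$ invertible. Now $1-ab=a(a^{-1}-b)$ is
invertible, and $C(a)C(b)\in V$. Thus $VV\subseteq\overline V$. Hence
$\overline V$ is closed under multiplication. It contains a neighbourhood of
$1$ in $U(\A)$, so it contains $U^0(\A)$.
\end{proof}

\begin{lem}\label{lem:RR0split}
The conclusion of Lemma \ref{lem:TAIsplit} holds for every unital separable
simple infinite dimensional C*-algebra $\A$ of real rank zero with strict
comparison and cancellation.
\end{lem}

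\begin{proof}
Fix $\eta>0$ with $3\eta<\min(\delta,1-\|h\|)$. By real rank zero,
$\|h-\sum_j\lambda_jp_j\|<\eta$ for finitely many projections $p_j$ with sum
$1$ and real numbers $\lambda_j$ with $|\lambda_j|\le\|h\|$. Splitting the
$p_j$ by (F2), we may assume that each $p_j$ is the unit of a full matrix
algebra $F_j\subset\A$ of size at least $2/\eta$.

The normalized traces of the self-adjoint unitaries in $F_j$ run from $-1$
to $1$ in steps of at most $\eta$. Choose one, $s_j$, with normalized trace
$\mu_j\in[\lambda_j-2\eta,\lambda_j-\eta]$. Put $h'=\sum_j\mu_jp_j$ and
$s=\sum_js_j$. Then $\|h-h'\|<3\eta$ and, since $h$ is traceless,
\[
-3\eta<\tau(s)=\tau(h')<0.
\]
The element $b_1=h'-s$ commutes with $s$. It has norm at most $2$ and has
trace zero in each $F_j$, so it is a $2$-coboundary by Lemma
\ref{lem:matrix}(1).

Write $s=f_+-f_-$ with $f_\pm$ complementary projections. Since
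$\tau(f_+)<\tau(f_-)$, there is a projection $f\le f_-$ equivalent to $f_+$.
A self-adjoint unitary exchanges $f_+$ and $f$, so $b_2=f_+-f$ is a
$1$-coboundary. Put $q=f_--f$ and $h_0=-q$. Then $\tau(q)=-\tau(s)<\delta$,
while $s=b_2+h_0$ and $b_2h_0=0$. Hence
$e^{\zeta h'}=e^{\zeta b_1}e^{\zeta s}
=e^{\zeta b_1}e^{\zeta b_2}e^{\zeta h_0}$.
\end{proof}

\begin{thm}\label{thm:RR0}
Let $\A$ be a unital separable simple C*-algebra of real rank zero which has
strict comparison and cancellation of projections, and let $x\in GL^0(\A)$.

Then $\Delta_T(x)=0$ if and only if $x=(x_1,y_1)(x_2,y_2)$ for some
$x_j,y_j\in GL^0(\A)$.
\end{thm}

\begin{proof}
The proofs of Corollary \ref{cor:approx}, Proposition \ref{prop:fack} and
Theorems \ref{thm:bound} and \ref{thm:TAI} use the TAI hypothesis only
through (F1)--(F3) and the conclusions of Lemmas \ref{lem:TAIexp} and
\ref{lem:TAIsplit} for $\A$ and its corners. In the present case these
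conclusions are given by Lemma \ref{lem:RR0exp} (with $c=1$) and Lemma
\ref{lem:RR0split}.
\end{proof}

\end{document}
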